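\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ul}{\underline}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Orthogonal Periods and Orthosymplectic Dualities]
{Orthogonal Periods of Hyperbolic Macdonald Functions and
Orthosymplectic Dualities On $S^3_b$}
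\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperbolic Macdonald function in $2N$ variables, at the self--dual
coupling, is integrated against the $O(2N)$ measure. This period is shown
to be the square of the kernel of a modular transform of the Baxter
operator in $N$ variables. Two infinite families of transformations between
orthosymplectic and unitary hyperbolic integrals are deduced. They include
the equality of squashed sphere partition functions predicted by the
Aharony--Bergman--Jafferis duality
$O(2N)_2\times USp(2N)_{-1}\leftrightarrow U(N)_4\times U(N)_{-4}$,
for every rank, squashing and mass.
\end{abstract}

\maketitle

\section{Introduction}

An orthogonal period is computed for the hyperbolic Macdonald functions
$P_X$, the wave functions of Halln\"as and Ruijsenaars~\cite{HR}, with
periods $b,b^{-1}$ and coupling $(b+b^{-1})/2$. For
$X=(x,y)\in\R^N\times\R^N$ the result reads
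\begin{equation}\label{intro}
\int_{\R^N}P_X(v,-v)\,\Delta_O(v)\,dv=\theta(x,y)^2 ,
\end{equation}
where $\theta$ is the kernel of an operator conjugate, under the modular
group, to the Baxter operator in $N$ variables. Formula~\eqref{intro} turns
integrals over $O(2N)$ into traces, that is, into integrals attached to
circular quivers of unitary groups.

The problem comes from the $S$--duality of boundary conditions in
Yang--Mills theory~\cite{GW}, in which $P_X$ is the partition function of the
duality wall on the squashed sphere $S^3_b$. The boundary condition that
reduces $U(2N)$ to $USp(2N)$, with one flavor, is dual to the one that
reduces it to $U(N)\times U(N)$ (see \cite{Ka}, \cite{HZ}, \cite{GW}).
Related polynomial results are Macdonald's Littlewood identities~\cite{Ma}
and the vanishing integrals of Rains and Vazirani~\cite{RV}. For $O(2N)$ the
expected dual is a quiver which is not simply laced and has no known
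Lagrangian~\cite{CFHM}. At $b=1$ the function $P_X$ is elementary, and
$\theta$ is Assel's kernel for a five--brane of charge two~\cite{As}. We know
of no earlier form of~\eqref{intro} for $b\neq1$. Its shape resembles the
pairing of two metaplectic theta functions in the symmetric square integral
of Bump and Ginzburg~\cite{BG}.

The main application is to the duality between the Chern--Simons--matter
theories $O(2N)_2\times USp(2N)_{-1}$ and $U(N)_4\times U(N)_{-4}$,
conjectured by Aharony, Bergman and Jafferis~\cite{ABJ} and made precise
in~\cite{CGKP}. By localization~\cite{HHL} it predicts an identity between
two $2N$--fold hyperbolic hypergeometric integrals for every $b>0$. The tests
in \cite{CGKP}, \cite{BM} and \cite{HNO} expand superconformal indices at
small $N$. The closest earlier result is that of Kubo~\cite{Ku}, who proved
the case $b=1$ for all $N$ and all masses, together with its versions for
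unequal ranks. His proof writes both sides as ideal Fermi gases by means of
Cauchy's determinant, which is not available for general $b$. Here the
identity is proved for all $b$. One idea is taken from~\cite{Ku}, namely to
pass through a quiver of type $\widehat D_3=\widehat A_3$ with special
parameters. For $b\ne1$ that quiver is not visibly the level four theory,
and a formula of Clausen type is needed to identify the two.

The sections are arranged in the following way. In \S\ref{section2} we fix
notation and quote a transformation of van de Bult. The functions $P_X$ and
$\theta$ are defined and estimated in \S\ref{defs}. In \S\ref{operators} a
multiplication operator is characterized by two first order difference
relations (Proposition~\ref{rigid}).

In \S\ref{section3} Theorem~\ref{main} is proved in five steps. The first
three concern the symplectic group. Their content is expected from mirror
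symmetry, and dualities of this kind have recently been derived by physical
arguments in~\cite{Alg}; we give proofs. The last two steps are the Clausen
formula~\eqref{clausen} and the period formula~\eqref{intro}.

Lastly, \S\ref{section4} contains the two families of transformations
(Theorem~\ref{families}). Their first members are the
Aharony--Bergman--Jafferis identity~\eqref{ABJ} and the
identity~\eqref{adjoint} for $O(2N)$ with an adjoint and one flavor.

\section{Hyperbolic Macdonald Functions And The Kernel $\theta$}
\label{section2}

Let $b>0$, $Q=b+b^{-1}$ and $\nu=\pi Q/2$. The hyperbolic gamma function
$\Gamma$ has no zeros or poles in $0<\re u<Q$, and satisfies
\[
\Gamma(u+b^{\pm1})=2\sin(\pi b^{\pm1}u)\,\Gamma(u),\qquad
\Gamma(u)\Gamma(Q-u)=1,\qquad \lim_{u\to0}2\pi u\,\Gamma(u)=1 .
\]
Unless a sign is being chosen, $\pm$ in an argument stands for the product
over both signs. Put
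\[
D(u)=\Gamma(Q/4\pm iu),\qquad \sh(u)=2\sinh\pi bu,\qquad
\delta(u)=4\sinh(\pi bu)\sinh(\pi u/b).
\]
The function $D$ is even, positive on $\R$, and holomorphic and nonzero for
$|\im u|<Q/4$. Moreover $e^{\nu u}D(u)\to1$ as $\re u\to+\infty$ in any
horizontal strip. With $\eta=\pi(1-b^2)/4$, the functional equations give
\begin{gather}
D(iQ/4\pm u)=\frac1{\delta(u)},\qquad
D\bigl(i(b^{-1}-b)/4\pm u\bigr)=\frac{\delta(u)}{\delta(2u)},\label{freeze}\\
D(u+ib/2)\sinh(\pi bu-i\eta)=-D(u-ib/2)\sinh(\pi bu+i\eta).\label{Dshift}
\end{gather}

For $x\in\C^n$ we write $\ul x=\sum x_i$, $x^2=\sum x_i^2$,
$\|x\|=\sum|\re x_i|$ and $\sigma(x)=\sum_{i<j}|\re(x_i-x_j)|$. A scalar added
to $x$ is added to each coordinate, and $\tilde v=(v,-v)$. We set
\begin{gather*}
\Delta(x)=\frac1{n!}\prod_{i<j}\delta(x_i-x_j),\qquad d\mu(x)=\Delta(x)\,dx,
\qquad K(x,y)=\prod_{i,j}D(x_i-y_j),\\
\Delta_O(v)=\frac1{2^NN!}\prod_{1\le i<j\le N}\delta(v_i\pm v_j),\qquad
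\Delta_{Sp}(v)=\Delta_O(v)\prod_{i=1}^N\delta(2v_i).
\end{gather*}
Integration is over real variables unless a contour is shown. The contour
$\cC_\varepsilon=\{u-i\varepsilon\tanh u:u\in\R\}$, $0<\varepsilon<Q/4$, is
used for oscillatory integrals; on it
$|e^{-i\pi u^2}|\le Ce^{-2\pi\varepsilon|\re u|}$. We write $\cC$ when
$\varepsilon$ is small. By Cauchy's theorem these integrals are the limits of
the real integrals with a vanishing Gaussian damping.

Estimates are made with the counting function $c_x(r)=\#\{i:\re x_i<r\}$, for
which $\sigma(x)=\int c_x(n-c_x)\,dr$. If $x$ and $y$ have the same length,
put $d(x,y)=\int(c_x-c_y)^2dr$. This is at least $\|x-y\|$ when both tuples
are ordered by real parts. We have
\begin{equation}\label{basic}
\begin{gathered}
|\Delta(x)|\le Ce^{2\nu\sigma(x)},\qquad
|K(x,y)|\le Ce^{-\nu(\sigma(x)+\sigma(y)+d(x,y))},\\
\sigma((x,y))=2\sigma(x)+2\sigma(y)+d(x,y),\\
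|\Delta_O(v)|\le Ce^{\nu\sigma(\tilde v)-\nu\|\tilde v\|},\qquad
|\Delta_{Sp}(v)|\le Ce^{\nu\sigma(\tilde v)+\nu\|\tilde v\|},
\end{gathered}
\end{equation}
on any closed tube free of poles. Constants $C$ may depend on $b$ and on other
fixed parameters. The letter $\kappa$ denotes large constants which depend
only on the number of variables.

For $a,a'\in\C^n$ consider the $l$--fold integral
\[
I_l(a,a';\zeta)=\int e^{2\pi i\zeta\ul u}
\prod_{i,j}\Gamma(a_i+iu_j)\Gamma(a_i'-iu_j)\,d\mu(u)
\]
on a contour separating the upward from the downward sequences of poles. We
use van de Bult's transformation \cite[Theorem 5.5.11]{vB}, which is the
integral form of Aharony duality (see~\cite{WY}). It states that for $l+m=n$,
as meromorphic functions of the parameters,
\begin{multline}\label{vdB}
I_l(a,a';\zeta)=e^{\pi\zeta(\ul a'-\ul a)}\,
\Gamma\Bigl(\frac{(m+1)Q-\ul a-\ul a'}2\pm i\zeta\Bigr)
\prod_{i,j}\Gamma(a_i+a_j')\\
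\cdot I_m(Q/2-a',Q/2-a;-\zeta).
\end{multline}
For $a=Q/4-iX$ and $a'=Q/4+iX$ the integral is
$M_l(X;\zeta)=\int e^{2\pi i\zeta\ul u}K(u,X)\,d\mu(u)$. Then~\eqref{vdB} gives
\begin{equation}\label{odd}
M_l(X;\zeta)=D(\zeta)e^{2\pi i\zeta\ul X}M_{l-1}(X;-\zeta),\qquad X\in\R^{2l-1}.
\end{equation}
In particular $D$ is its own Fourier transform. It also shows that
\begin{equation}\label{Zdef}
Z(X;\zeta)=e^{-\pi i\zeta\ul X}M_N(X;\zeta),\qquad X\in\R^{2N},\quad|\im\zeta|<Q/2,
\end{equation}
is even in $\zeta$, and therefore even in $X$.

\subsection{Definition of $P_\lambda$ and $\theta$}\label{defs}

\begin{definition}
Put $P=1$ in zero variables. For $\lambda=(\lambda',\lambda_n)$ and $x$ in
$\R^n$, let
\begin{equation}\label{branch}
P_\lambda(x)=\int_{\R^{n-1}}e^{2\pi i\lambda_n(\ul x-\ul y)}K(x,y)\,
P_{\lambda'}(y)\,d\mu(y).
\end{equation}
\end{definition}

Clearly $P_\lambda(x+f)=e^{2\pi if\ul\lambda}P_\lambda(x)$ and
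$P_{-\lambda}(x)=P_\lambda(-x)=\overline{P_\lambda(x)}$. Let $\cH_n$ be the
space of symmetric functions in $L^2(\R^n,d\mu)$, with the bilinear pairing
$(\phi,\phi')=\int\phi\phi'\,d\mu$. Let $G$ be multiplication by
$e^{i\pi x^2}$, let $\cD_m$ be multiplication by $\prod_iD(x_i-m)$, and put
\[
S\phi(x)=\int P_x(y)\phi(y)\,d\mu(y),\qquad
\cQ_m\phi(x)=\int e^{2\pi im(\ul x-\ul y)}K(x,y)\phi(y)\,d\mu(y).
\]
We abbreviate $\cD=\cD_0$ and $\cQ=\cQ_0$. The next theorem collects results
of Belousov, Derkachov, Kharchev and Khoroshkin~\cite{B1},~\cite{B2},
specialized to periods $(b,b^{-1})$ and coupling $g=Q/2$. The difference
equation goes back to~\cite{HR}.

\begin{theorem}\label{known}
We have $P_\lambda(x)=P_x(\lambda)$ and
$\cQ_mP_\lambda=\prod_iD(\lambda_i-m)P_\lambda$. The operator $S$ is unitary on
$\cH_n$, and $S^2\phi(x)=\phi(-x)$. Also
\begin{equation}\label{cauchy}
S(\cD_mP_\lambda)(x)=e^{2\pi im(\ul\lambda+\ul x)}K(\lambda,-x),
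\end{equation}
and, for $b<1$,
\begin{equation}\label{eigen}
\sum_i\prod_{j\ne i}\frac{\sh(x_i-x_j-iQ/2)}{\sh(x_i-x_j)}\,P_\lambda(x-ibe_i)
=\sum_ie^{2\pi b\lambda_i}\,P_\lambda(x).
\end{equation}
\end{theorem}

Thus $\cQ_m=S\cD_mS^{-1}$. We need a bound for $P$ which decays in both
arguments at once.

\begin{lemma}\label{bounds}
Let $0<y,y'\le Q/\kappa$ and $|\im\lambda_i|\le y'$. Then $P_\lambda(x)$ is
holomorphic for $|\im x_i|\le Q/8$, where
\begin{equation}\label{onesided}
|P_\lambda(x)|\le C\exp\bigl(-\nu\sigma(x)+\kappa y'\|x\|+\kappa Q\|\lambda\|\bigr).
\end{equation}
If $|\im x_i|\le y$, then
\begin{equation}\label{twosided}
|P_\lambda(x)|\le C\exp\bigl(-\nu\sigma(x)-\nu\sigma(\lambda)
+\kappa y'\|x\|+\kappa y\|\lambda\|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Iterate~\eqref{branch}. Let $c_k$ be the counting function of the level with
$k$ variables, and put $d_k=c_k-c_{k-1}$. Without its plane waves the
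integrand is at most
\[
C\exp\Bigl(-\nu\sigma(x)+\nu\int\sum_{k=1}^nd_k(1-d_k)\,dr\Bigr).
\]
The sum is never positive. It is at most $-2$ at any $r$ which separates an
integration variable from all the $\re x_i$. This gives~\eqref{onesided}.

We now use the two constants theorem in the following form. Let $F$ be
holomorphic and bounded by $M$ on a polydisc of radius $\varrho$ with real
center, and let its $L^2$ norm on the real cube be at most $m\le M$. Then
$|F|\le Cm(M/m)^{\kappa y/\varrho}$ on the concentric polydisc of radius
$y\le\varrho/\kappa$. In one variable this follows from the subharmonicity of
$\log|F|$ on the two half discs, Jensen's inequality and Cauchy's formula. The
argument applies to Hilbert space valued $F$, so it can be repeated in each
variable.

Let $V$ be the Vandermonde product, and $F=V(x)V(\lambda)P_\lambda(x)$. Since
$S$ is unitary, the operator with kernel $F$ between cubes of size $Q/\kappa$
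around real points $x_0$ and $\lambda_0$ has norm at most
$e^{-\nu\sigma(x_0)-\nu\sigma(\lambda_0)}$ times a polynomial in $\|x_0\|$ and
$\|\lambda_0\|$. Apply the two constants theorem in $x$ to
$\int F(x,\lambda)g(\lambda)d\lambda$, with $g$ of unit norm and with $M$ from
\eqref{onesided}. Take the supremum over $g$, and apply it again in $\lambda$.
Cauchy's formula removes the factors $V$, and we get~\eqref{twosided} for
$y=y'$. For $y>y'$, interpolate in $x$ between this bound and~\eqref{onesided};
their ratio is at most $Ce^{\kappa Q\|\lambda\|}$. The case $y<y'$ follows by
symmetry.
\end{proof}

\begin{definition}
For $x,y\in\R^N$ let
\begin{multline}\label{thetadef}
\theta(x,y)=e^{-i\pi(x^2-y^2)/2}\\
\cdot\int_{\cC^N}\!\int_{\R^N}P_{-x}(z)\,e^{-2\pi i(z^2-w^2)}K(z,w)\,P_y(w)\,
d\mu(w)\,d\mu(z).
\end{multline}
\end{definition}

By~\eqref{basic} and~\eqref{onesided} the integral converges absolutely, and is
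holomorphic in a thin tube around $\R^{2N}$. Pairing it with functions of
compact support shows that $\theta$ is the kernel, with respect to $d\mu(y)$, of
\begin{equation}\label{Theta}
\Theta=G^{-1/2}S^{-1}G^{-2}\cQ\,G^2SG^{1/2}=U^{-1}\cD U,\qquad U=SG^2SG^{1/2}.
\end{equation}

\subsection{Difference Operators}\label{operators}

In this subsection $b$ is small in terms of $n$. For $t=\pm1$ and a Laurent
polynomial $g(u)$ in $e^{\pi bu}$, put
\[
E^t[g]\phi(x)=\sum_ig(x_i-itb/2)\,A_i^t(x)\,\phi(x-itbe_i),\quad
A^t_i=\prod_{j\ne i}\frac{\sh(x_i-x_j-itQ/2)}{\sh(x_i-x_j)}.
\]
Let $E_{(r,t)}=E^t[e^{2\pi bru}]$. For $r=\pm1$ let $E_{(r,0)}$ be
multiplication by $\sum_ie^{2\pi brx_i}$. The function $\Delta A_i^{-1}$, in
which $-1$ is the value of $t$, is entire, and the shift $x\to x-ibe_i$ takes it
to $\Delta A_i^{1}$. A contour shift therefore shows that the transpose of
$E^t[g]$ is $E^{-t}[g]$. With $\gamma=2i\sin\pi b^2$, we also have
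\begin{equation}\label{Erel}
[E_{(r,0)},E^t[g]]=rt\gamma\,E^t[e^{2\pi bru}g],\qquad
G^kE_{(r,t)}G^{-k}=E_{(r-kt,t)} .
\end{equation}

\begin{definition}
Let $\cS(\varrho)$ be the Banach space of symmetric functions $\phi$,
holomorphic for $|\im x_i|<\varrho$, for which
$e^{\nu\sigma(x)+\varrho\|x\|}\phi(x)$ is bounded on that tube. A statement
holds \emph{on test functions} if it holds on $\cS(\kappa b)$ for some
$\kappa$.
\end{definition}

Symmetrizations of $e^{-x^2+i\xi\cdot x}$ belong to every $\cS(\varrho)$. We
call them Gaussians.

\begin{lemma}\label{test}
Let $\kappa b\le\varrho\le Q/\kappa$. Each of $E_{(r,t)}$, $G^k$, $\cD_m$,
$S^{\pm1}$ and $\cQ_m$, with $r$ and $k$ bounded in terms of $n$, maps
$\cS(\varrho)$ continuously to $\cS(\varrho/\kappa)$. On test functions,
\begin{equation}\label{Srel}
SE_{(r,t)}=E_{(-t,r)}S,\qquad r,t\in\{0,\pm1\},\quad(r,t)\neq(0,0).
\end{equation}
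\end{lemma}

\begin{proof}
The poles of $E_{(r,t)}\phi$ at $x_i=x_j$ cancel by symmetry, and its other
poles are outside the tube. So $E_{(r,t)}$ narrows the tube by $b$, and lowers
the rate of decay by $2\pi|r|b$. The claims for $G^k$ and $\cD_m$ are clear.

By~\eqref{twosided}, $S\phi$ is holomorphic for $|\im x_i|<\varrho/\kappa$, and
there it is $O(e^{-\nu\sigma(x)+\epsilon\|x\|})$ for every $\epsilon>0$.
Equation~\eqref{eigen} and its reflection, used in either argument of $P$,
give~\eqref{Srel} when $rt=0$. Hence
$E_{(\pm1,0)}^mS\phi=SE_{(0,\mp1)}^m\phi$ obeys the same bound for
$m=\lfloor\varrho/2b\rfloor$. This supplies the further factor
$e^{-2\pi bm\max|\re x_i|}$, and proves the claim for $S$. The claims for
$S^{-1}$ and $\cQ_m$ follow. The other cases of~\eqref{Srel} are obtained by
taking commutators, using~\eqref{Erel}.
\end{proof}

The number of these operators applied in succession below is bounded in terms
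of $n$. Since $Q/b\to\infty$ as $b\to0$, the lemma covers all of them once $b$
is small enough.

\begin{definition}
Put $L_{v,w}=e^{i\eta}E_v-e^{-i\eta}E_w$. A bounded operator $A$ on $\cH_n$ has
\emph{type} $(v,w)$ if
\[
L_{v,w}A=AL_{w,v}\qquad\text{and}\qquad L_{-v,-w}A=AL_{-w,-v}.
\]
Here $LA=AL'$ means that $(A\phi,L^T\phi')=(AL'\phi,\phi')$ on test functions.
\end{definition}

The types $(v,w)$ and $(-v,-w)$ are the same. Conjugation by $G^k$ or $S$
changes a type according to~\eqref{Erel} or~\eqref{Srel}.

\begin{prop}\label{rigid}
The bounded operators of type $((1,1),(0,1))$ are the multiples of $\cD$.
\end{prop}

\begin{proof}
Put $g_\pm(u)=2e^{\pi bu}\sinh(\pi bu\pm i\eta)$, one function for each sign.
The two relations are
\begin{equation}\label{tworel}
E^1[g_+]A=-AE^1[g_-],\qquad E^{-1}[g_+(-u)]A=-AE^{-1}[g_-(-u)].
\end{equation}
They hold for $\cD$ by~\eqref{Dshift}. Now let $A$ be any bounded solution.

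We first show that $A$ is a multiplication operator. For this we use a
commutator familiar from the quantum toroidal algebra (compare~\cite{FT}). In
$[E^1[g],E^{-1}[g']]$ the terms which shift two different variables cancel.
What remains is a nonzero constant times the sum of the residues, in a period
strip, of
\[
g(u)g'(u)\prod_j\frac{\cosh^2\pi b(u-x_j)}
{\sinh\pi b(u-x_j+ib/2)\,\sinh\pi b(u-x_j-ib/2)} .
\]
Expanding at $\re u=\pm\infty$, we see that the commutator is a constant times
multiplication by $\Lambda(gg')$. Here $\Lambda$ is linear, $\Lambda(1)=0$, and
for $k>0$ we have $\Lambda(e^{2\pi bku})=h_k(x)$ and
$\Lambda(e^{-2\pi bku})=-h_k(-x)$, where
\[
\sum_kh_k(x)w^k=H_x(w)=\prod_j
\frac{(1+we^{2\pi bx_j})^2}{(1-we^{2\pi bx_j+i\pi b^2})(1-we^{2\pi bx_j-i\pi b^2})}.
\]
Note that $g_+(u)g_+(-u)=g_-(u)g_-(-u)=p(u)$, with
$p=2\cos2\eta-2\cosh2\pi bu$. So if $E^1[gg_+]A=-AE^1[gg_-]$ for some $g$, then
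$A$ commutes with $\Lambda(gp)$. For $g=1$ this function is a nonzero multiple
of $E_{(1,0)}-E_{(-1,0)}$. By~\eqref{Erel}, a commutator with it multiplies $g$
by $\cosh2\pi bu$. We thus reach every polynomial $g$ in $\cosh 2\pi bu$ of
degree less than $8n$. Hence $A$ commutes on test functions with the real
functions $h_k(x)-h_k(-x)$, $k\le8n$. The Gaussians span a core for each of
them, so $A$ commutes with their spectral projections.

These $8n$ functions determine the rational function $H_x-H_{-x}$, whose degree
is at most $4n$. Suppose the $|x_j|$ are distinct and nonzero. Then the poles
determine the set of all $\pm x_j$. If $x=(x',x'')$ and $(x',-x'')$ give the same
function, then $(H_{x'}+H_{-x'})(H_{x''}-H_{-x''})=0$, so $x''$ is empty. The
functions therefore separate the points of $\R^n/S_n$ outside a null set. It
follows that $A=h\cD$ for a symmetric function $h$ with
$|h|\le Ce^{\nu\|x\|}$.

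It remains to see that $h$ is constant. Put
\[
k(x)=\Delta(x)A_1^{-1}(x)\,g_+(x_1+ib/2)\,\phi(x)\phi'(x+ibe_1)\prod_iD(x_i).
\]
By~\eqref{Dshift} and symmetry, the first relation in~\eqref{tworel} says that
\[
\int h(x)\bigl(k(x)-k(x-ibe_1)\bigr)\,dx=0 .
\]
Take $\phi=\phi'=e^{-x^2}$. We may multiply either of them by sums
$\sum_je^{i\xi x_j}$. The two resulting multipliers of $k$ differ by a multiple
of $e^{i\xi x_1}$. So the identity persists when $k$ is multiplied by any
$e^{i\xi\cdot x}$, $\xi\in\R^n$, symmetrization in $x_2,\dots,x_n$ being
harmless. By the Paley--Wiener theorem, for almost all $x_2,\dots,x_n$ the
function $hk$ extends to the Hardy space of the strip $-b<\im x_1<0$, with lower
boundary value $h(x)k(x-ibe_1)$.

The only zeros of $k$ in the closed strip are simple ones at $x_j$ and $x_j-ib$.
Thus $h$ extends to an $ib$--periodic function of $x_1$ with at most simple poles
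at the $x_j$. These poles are absent because $h$ is locally bounded on $\R$. By
the Phragm\'en--Lindel\"of principle $|h|\le Ce^{\nu|\re x_1|}$ everywhere. As
$\nu<2\pi/b$, the function $h$ does not depend on $x_1$. Being symmetric, it is
constant.
\end{proof}

The following corollary is a form of the modular relation between $S$ and $G$;
see~\cite{DK} for $n=2$, and~\cite{CH} for a physical derivation.

\begin{cor}\label{modular}
$SG^{-1}\cQ\,G=G\cQ\,G^{-1}S$.
\end{cor}

\begin{proof}
Three successive conjugations by $G^{-1}S$ take the type $((1,1),(0,1))$ to
$((0,1),(-1,0))$, then to $((-1,0),(-1,-1))$, then to $((-1,-1),(0,-1))$. So
$(G^{-1}S)^3\cD(G^{-1}S)^{-3}=c\cD$. The left side is positive and has the same
norm as $\cD$, whence $c=1$. Now use $S\cD S^{-1}=S^{-1}\cD S=\cQ$.
\end{proof}

\section{Period Formulas}\label{section3}

We begin with the product that will turn out to be the orthogonal period. Put
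\[
W(X)=Z(X;ib/2)\,Z(X;i/2b),\qquad X\in\R^{2N}.
\]
It is positive, symmetric, even, and unchanged by $b\to b^{-1}$. It is holomorphic
for $|\im X_i|<Q/4$. Let $\rho_i=(N+1)/2-i$.

\begin{prop}\label{Wprop}
For $X=(x,y)$ with $|\im X_i|\le Q/8$,
\begin{equation}\label{Wbound}
|W(x,y)|\le Ce^{-2\nu\sigma(x)-2\nu\sigma(y)-\nu d(x,y)/2}.
\end{equation}
If $L\to\infty$ while $x-L\rho$ and $y-L\rho$ stay fixed and real, then
\begin{equation}\label{cluster}
e^{4\nu\rho\cdot(x+y)}W(x,y)\longrightarrow
\prod_i\frac14D\Bigl(\frac{x_i-y_i}2\Bigr)^2 .
\end{equation}
\end{prop}

\begin{proof}
With $h=2c_u-c_X$, the integrand of $Z(X;\zeta)$ is at most
\[
C\exp\Bigl(-\frac\nu2\sigma(X)+\int\bigl(\pi|\zeta||h|-\frac\nu2h^2\bigr)dr\Bigr)
\]
for imaginary $\zeta$. In $W$ the two values of $\pi|\zeta|$ are positive with sum
$\nu$, and both functions $h_1,h_2$ have the parity of $c_X$. So for small $c>0$
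the sum of the two integrands in $r$ is at most $-c(|h_1|+|h_2|)$ where $c_X$ is
even, and at most $2c-c(|h_1|+|h_2|)$ where $c_X$ is odd. In the second case
$(c_x-c_y)^2\ge1$. For ordered variables
$\int|h|\,dr\ge\sum_j|u_j-\re X_{2j}|$, so the $u$ integrals are bounded uniformly
in $X$. Together with~\eqref{basic}, this proves~\eqref{Wbound}.

The same estimate allows dominated convergence as $L\to\infty$, with $u_j$ near
$L\rho_j$. This reduces~\eqref{cluster} to $N=1$. In that case put
$w=(X_1-X_2)/2$. Fourier transformation gives
\[
Z(X;ib/2)=\int D(p\pm ib/4)\,e^{4\pi ipw}\,dp .
\]
Now $\Gamma_1(u)=\Gamma(u)\Gamma(u+b/2)$ is the hyperbolic gamma function with
periods $b/2$ and $b^{-1}$. We have $D(p\pm ib/4)=\Gamma_1(1/4b\pm ip)$ and
$\Gamma_1(1/2b)=2^{-1/2}$. The case $l=n=1$ of~\eqref{vdB}, rescaled to these
periods, evaluates the integral as $\frac12D(w)\Gamma(Q/4+b/2\pm iw)$. When this is
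multiplied by its image under $b\to b^{-1}$, the extra gamma functions cancel by
reflection.
\end{proof}

The symplectic Chern--Simons integral that we need is
\begin{equation}\label{Rdef}
R(z)=e^{i\pi z^2}\int_{\cC^N}e^{-2\pi iv^2}K(\tilde v,z)\,\Delta_{Sp}(v)\,dv,
\qquad z\in\R^{2N}.
\end{equation}
Taking $\cC_\varepsilon$ with $\varepsilon$ close to $Q/4$, we find
from~\eqref{basic} that the integral of the absolute value is
\begin{equation}\label{Rbound}
O\bigl(e^{-\nu\sigma(z)+\epsilon\|z\|}\bigr),\qquad\epsilon=2\pi(Q/4-\varepsilon).
\end{equation}

The main theorem has five parts, which are proved in turn.

\begin{theorem}\label{main}
Let $b>0$. All variables and parameters below are real.
\begin{enumerate}
\item A Littlewood integral: if $z$, $x$ and $y$ have $n$, $\lceil n/2\rceil$ and
$\lfloor n/2\rfloor$ coordinates, then
\begin{multline}\label{littlewood}
J_{\alpha,\beta}(z):=\int e^{2\pi i(\alpha\ul x+\beta\ul y)}
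P_{(x,y)}(z)\prod_iD(x_i)\,d\mu(x)\,d\mu(y)\\
=\prod_iD(z_i+\omega)\prod_{i<j}D(z_i+z_j+\alpha+\beta),
\end{multline}
where $\omega=\beta$ for even $n$ and $\omega=\alpha$ for odd $n$.
\item A symplectic period: for $X\in\R^{2N}$,
\begin{multline}\label{spperiod}
\int P_X(\tilde v)\prod_iD(m\pm v_i)D(m'\pm v_i)\,\Delta_{Sp}(v)\,dv\\
=Z(X;m+m')\,Z(X;m-m').
\end{multline}
\item A Gaussian integral: for $z\in\R^{2N}$,
\begin{equation}\label{gauss}
R(z)=e^{-i\pi NQ^2/8}\int_{\R^N\times\cC^N}e^{i\pi(x^2-y^2)}P_{(x,y)}(z)\,
d\mu(x)\,d\mu(y).
\end{equation}
\item A Clausen formula: $\theta$ is positive, and for $X=(x,y)$,
\begin{equation}\label{clausen}
\theta(x,y)^2=Z(X;ib/2)\,Z(X;i/2b).
\end{equation}
\item An orthogonal period:
\begin{equation}\label{operiod}
\int P_{(x,y)}(\tilde v)\,\Delta_O(v)\,dv=\theta(x,y)^2 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
In each of these integrals one argument of every $P$ is fixed, so its convergence
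is governed by~\eqref{basic} and~\eqref{onesided}. Those two estimates use only
the asymptotics of $D$ and $\delta$. They persist, with $\re\nu$ in place of $\nu$,
locally uniformly for complex $b$ near the positive axis. Both sides of each
identity are thus analytic in $b$. Positivity of $\theta$ also propagates in $b$,
by~\eqref{clausen} and continuity. We may therefore assume that $b$ is small in
terms of $N$, and that $b^2$ is irrational.

\smallskip
\emph{Step one.} Put $e=c_x-c_y$, and let $j\in\{0,1\}$ be the parity of $n$. Then
\[
2\sigma(x)+2\sigma(y)-\sigma((x,y))=\int e(j-e)\,dr .
\]
The integrand is never positive, and is at most $-1$ at any $r$ which separates
some $y_k$ from all the $x_i$. Since $\prod D(x_i)$ decays, the integral converges
absolutely. The interchanges below are legitimate, because taking absolute values
amounts to setting $z=\alpha=\beta=0$.

Write $z=(z',z_n)$, and expand $P_{(x,y)}(z)=P_z(x,y)$ by~\eqref{branch} as an
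integral over $Y\in\R^{n-1}$. If $n$ is even, apply~\eqref{odd} to the $y$ integral.
This gives a factor $D(z_n+\beta)$, and replaces $y$ by a tuple $y'$ with one
coordinate fewer. The $Y$ integral is now $\cQ_{-\beta}P_{z'}$, evaluated at
$(x,y')$ and multiplied by $e^{2\pi i\beta(\ul x+\ul y')}$. Theorem~\ref{known} gives
\[
J_{\alpha,\beta}(z)=\prod_{i=1}^nD(z_i+\beta)\cdot J_{\alpha+\beta+z_n,\,-z_n}(z').
\]
If $n$ is odd, apply~\eqref{odd} to the $x$ integral, with $X=(Y,0)$. In the same
way we obtain
\[
J_{\alpha,\beta}(z)=\prod_{i=1}^nD(z_i+\alpha)\cdot J_{-z_n,\,\alpha+\beta+z_n}(z').
\]
Induction on $n$ proves~\eqref{littlewood}.

\smallskip
\emph{Step two.} We first take a singular limit of~\eqref{littlewood}. A similar
delta sequence is used in~\cite{B2} to prove orthogonality.

\begin{lemma}\label{splemma}
For real $m$ and test functions $\phi$ of $2N$ variables,
\begin{equation}\label{spweak}
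\int e^{2\pi im(\ul x-\ul y)}S\phi(x,y)\,d\mu(x)\,d\mu(y)
=\int\phi(\tilde v)\prod_iD(m\pm v_i)\,\Delta_{Sp}(v)\,dv .
\end{equation}
\end{lemma}

\begin{proof}
Translate $x$ and $y$ by a real number $s$ in~\eqref{littlewood}, and integrate
against $\phi$, using~\eqref{twosided}. Put $\beta=-m$, and continue $\alpha$ to
$m+it$ with $0\le t<Q/4$. The result is
\begin{multline*}
\int e^{2\pi im(\ul x-\ul y)}S\phi(x,y)\prod_ie^{2\pi t(s-x_i)}D(x_i-s)\,d\mu(x)\,d\mu(y)\\
=\int e^{2\pi is\ul z}\phi(z)\prod_iD(z_i-m)\prod_{i<j}D(z_i+z_j+it)\,d\mu(z).
\end{multline*}
Let $t\to Q/4$, and then $s\to+\infty$. The product on the left is bounded and tends
to $1$, so we get the left side of~\eqref{spweak}.

On the right put $\epsilon=Q/4-t$ and $D(u+it)=k_\epsilon(u)/2\pi i(u-i\epsilon)$.
Then $k_\epsilon$ is regular near $\R$, and $k_0(0)=1$. Take one Vandermonde factor out
of $\Delta(z)$, and use Schur's identity
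\[
\prod_{i<j}\frac{z_i-z_j}{z_i+z_j-i\epsilon}
=\operatorname{Pf}\Bigl(\frac{z_i-z_j}{z_i+z_j-i\epsilon}\Bigr).
\]
The other factors, apart from $e^{2\pi is\ul z}$, form a Schwartz function which depends
continuously on $\epsilon\ge0$. This follows from the decay of $\phi$ and from
$\sigma(z)\le\|z\|+\sum_{i<j}|z_i+z_j|$, which is the inequality $d(z,-z)\ge0$. As
$s\to+\infty$, the distribution $e^{2\pi isu}/2\pi i(u-i0)$ tends to the Dirac mass at
$0$. So each of the $(2N-1)!!$ terms of the Pfaffian localizes $z$ to a permutation of
$\tilde v$, and all terms contribute equally. At $z=\tilde v$ the unmatched factors
$D(z_i+z_j+iQ/4)$ give $\prod_{i<j}\delta(v_i\pm v_j)^{-1}$ by~\eqref{freeze}, and
\[
(2N-1)!!\,\Delta(\tilde v)\prod_{i<j}\delta(v_i\pm v_j)^{-1}=\Delta_{Sp}(v).\qedhere
\]
\end{proof}

By~\eqref{onesided}, $\cD_{m'}P_X$ is a test function. Insert it in~\eqref{spweak} and
use~\eqref{cauchy}. The left side becomes
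$e^{2\pi im'\ul X}M_N(X;-m-m')M_N(X;m-m')$. This proves~\eqref{spperiod}.

\smallskip
\emph{Step three.} Let $\psi$ be a test function of $2N$ variables, and put
$\chi=S^{-1}\psi$. We claim that
\begin{equation}\label{gaussweak}
(R,\chi)=e^{-i\pi NQ^2/8}\int e^{i\pi(x^2-y^2)}\psi(x,y)\,d\mu(x)\,d\mu(y).
\end{equation}
Both sides are continuous in $\psi$ by~\eqref{Rbound} and Lemma~\ref{test}. Replacing
$\psi$ by $e^{-\epsilon X^2}\psi$, we may assume that it decays faster than every
exponential.

Apply~\eqref{spweak} to $\phi=G^{-1}\cQ\,G\chi$. By Corollary~\ref{modular},
$S\phi=G\cQ\,G^{-1}\psi$. Hence
\begin{equation}\label{beforelimit}
\int\phi(\tilde v)\prod_iD(m\pm v_i)\,\Delta_{Sp}(v)\,dv
=\int e^{-i\pi X^2}\psi(X)\,Y_m(X)Y_{-m}(X)\,d\mu(X),
\end{equation}
where $Y_m(X)=\int_{\R^N}e^{i\pi u^2+2\pi im\ul u}K(u,X)\,d\mu(u)$. Multiply by
$e^{2\nu Nm}$ and let $m\to+\infty$. On the left, move each $v_i$ to
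$\cC_\varepsilon$ with $\varepsilon$ close to $Q/4$. There $e^{2\nu m}D(m\pm v_i)$ is
bounded and tends to $1$. By~\eqref{Rbound} the limit is $(R,\chi)$.

For $s=1$ or $s=-1$, move the contours in $Y_{sm}$ to $\im u_j=s(Q/4+b/2)$. The
integral still converges, since the Gaussian grows at the rate $\nu+\pi b$ and the rest
decays at the rate $2\nu$. The only poles crossed are at $X_i+isQ/4$, and $\Delta$
prevents two variables from using the same pole. We get
\[
e^{\nu Nm}Y_{sm}(X)=\sum_{|I|=N}e^{2\pi ism\ul{X_I}+i\pi(X_I+isQ/4)^2}
\prod_{i\in I,\,j\notin I}D(X_i-X_j+isQ/4)+\cdots,
\]
where $X_I=(X_i)_{i\in I}$ and the dots are the terms with fewer than $N$ residues.
Every term has at most simple poles on the walls $X_i=X_j$. After multiplication by the
Vandermonde product the omitted terms are $O(e^{-\pi bm+C\|X\|})$.

The double zeros of $\Delta(X)$ cancel all the poles in $Y_mY_{-m}$. Products of terms
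with different sets $I$ contribute nothing in the limit, by the Riemann--Lebesgue lemma.
By~\eqref{freeze}, the two terms with the same $I$ have the product
\[
e^{-i\pi NQ^2/8}\,e^{2\pi iX_I^2}\prod_{i\in I,\,j\notin I}\delta(X_i-X_j)^{-1}.
\]
Summing over the $\binom{2N}N$ sets $I$ in~\eqref{beforelimit} gives~\eqref{gaussweak}.

Finally take $\chi$ to be a Gaussian in~\eqref{gaussweak}, move $y$ to $\cC^N$, and
interchange the integrations by~\eqref{onesided}. The difference of the two sides
of~\eqref{gauss} grows at most exponentially and is orthogonal to all Gaussians. So it
vanishes.

\smallskip
\emph{Step four.} We show that $W$ has a holomorphic square root, whose shifts are
the values of a single trigonometric polynomial. For a function $F$ of one variable
write
\[
\av F_l=\int K(u,X)\prod_{j=1}^lF(u_j)\,d\mu(u),\qquad
\tau(v)=\av{\sh(u-v)}_N\,\av{\sh(u-v)}_{N-1}.
\]
Thus $\tau$ is a linear combination of the $e^{\pi bjv}$ with $j$ odd and
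$|j|\le2N-1$.

\begin{lemma}\label{square}
The positive square root $\vartheta$ of $W$ extends meromorphically to $\C^{2N}$, and
is holomorphic for $|\im X_i|<Q/4$. There is a constant $c_0\neq0$ such that for $s=1$
and $s=-1$,
\begin{equation}\label{interpolation}
\vartheta(X)\,\vartheta(X+isbe_i)\prod_{j=1}^{2N}\sh(X_i-X_j+isQ/2)
=s\,c_0\,\tau(X_i+isQ/4).
\end{equation}
\end{lemma}

\begin{proof}
Until~\eqref{WW} we use only that $b^2$ is irrational. Take $X$ real and generic, and
put
\[
\alpha=X_1+iQ/4,\qquad\beta=X_1-iQ/4+ib,\qquad f(u)=\frac{\sh(u-\alpha)}{\sh(u-\beta)}.
\]
In $I_l$, the shift $a_1\to a_1+b$ inserts $i\sh(u-\alpha)$ for each variable $u$, and
$a_1'\to a_1'-b$ inserts $i/\sh(u-\beta)$. The shift $X_1\to X_1+ib$ does both, and so
inserts $-f$. Fix a contour which separates the poles after the shift of $a_1'$ alone.
It exists since $b^2$ is irrational, and it serves for all the integrals below.

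The function $l!\,\Delta(u)$ is a product of two Vandermonde determinants. Let $V_l$ be
the span of the $e^{\pi b(l+1-2j)u}$, $1\le j\le l$, and let $V_l'$ be the same span with
$b^{-1}$ for $b$. By Andr\'eief's formula, $\av{FF'}_l$ is the determinant of the pairing
$\int pp'K(u,X)\,du$ between $FV_l$ and $F'V_l'$. In particular $W$ and $\tau$ are
meromorphic in $X\in\C^{2N}$. We claim that
\begin{multline}\label{plucker}
e^{\pi b(\alpha-\beta)}\av{e^{-\pi bu}}_N\av{e^{\pi bu}f}_N
-e^{-\pi b(\alpha-\beta)}\av{e^{\pi bu}}_N\av{e^{-\pi bu}f}_N\\
=c_1\av{\sh(u-\alpha)}_N\av{1/\sh(u-\beta)}_N
\end{multline}
and
\begin{multline}\label{jacobi}
\av{e^{-\pi u/b}}_N\av{e^{\pi u/b}f}_N-\av{e^{\pi u/b}}_N\av{e^{-\pi u/b}f}_N\\
=c_2\av{\sh(u-\alpha)}_{N-1}\av{1/\sh(u-\beta)}_{N+1},
\end{multline}
with $c_1$ and $c_2$ independent of the weight $K(u,X)$.

For~\eqref{plucker}, let $z,A,B$ be the exponentials of $2\pi bu$, $2\pi b\alpha$,
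$2\pi b\beta$, and drop a common factor $z^{-N/2}$. If $N\ge2$, the identity is the three
term Pl\"ucker relation for
\[
z,\qquad z\,\frac{z-A}{z-B},\qquad z-A,\qquad z^{N-1}(z-A),
\]
each pair being completed by the $z^j(z-A)$, $1\le j\le N-2$. Passing to monomial bases
produces the factors $A$ and $B$ in the two terms on the left. If $N=1$, it follows from
\[
\sh(u'-u+\alpha-\beta)f(u')=\sh(u'-u)+\sh(\alpha-\beta)\frac{\sh(u-\alpha)}{\sh(u'-\beta)},
\]
whose first term on the right integrates to zero. Equation~\eqref{jacobi} is the
Desnanot--Jacobi identity. Indeed $V_N$ and $fV_N$ have intersection
$\sh(u-\alpha)V_{N-1}$ and sum $V_{N+1}/\sh(u-\beta)$, while the two spaces
$e^{\pi u/b}V_N'$ and $e^{-\pi u/b}V_N'$ have intersection $V'_{N-1}$ and sum $V'_{N+1}$.
By translation invariance $c_1$ and $c_2$ depend only on $\alpha-\beta=i(b^{-1}-b)/2$,
and so not on $X$.

Since $Z$ is even in $\zeta$, the left sides of~\eqref{plucker} and~\eqref{jacobi} are
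equal to $2i(-1)^NZ(X;\zeta)Z(X+ibe_1;\zeta)$, with $\zeta=ib/2$ and $\zeta=i/2b$
respectively. On the right we use~\eqref{vdB} with $\zeta=0$ and with $a_1'$ lowered by
$b$. For $l=N$ and $l=N+1$ it gives
\[
\av{1/\sh(u-\beta)}_l\,\prod_j\sh(X_1-X_j+iQ/2)
=\text{const}\cdot\av{\sh(u-\alpha)}_{2N-l}.
\]
Multiplying the two identities, we arrive at
\begin{equation}\label{WW}
W(X)\,W(X+ibe_1)\prod_j\sh(X_1-X_j+iQ/2)^2=c_0^2\,\tau(X_1+iQ/4)^2 .
\end{equation}
Here $c_0\ne0$, because $W$ is not identically zero.

Let $\mathcal Z$ be the union of the components of odd multiplicity in the divisor of $W$.
By~\eqref{WW}, $\mathcal Z$ is invariant under translation by each $ibe_i$. By the same
identity with $b^{-1}$ for $b$, it is invariant under translation by each $ib^{-1}e_i$.
These vectors generate a dense subgroup of $i\R^{2N}$. The closed set $\mathcal Z$ is thus
invariant under $i\R^{2N}$, and being a proper analytic subset it is empty. So $W$ is the
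square of a meromorphic function.

The square root of~\eqref{WW} is~\eqref{interpolation} for $s=1$, with the same $c_0$ for
all $i$ by symmetry. Now take $X$ purely imaginary. The function $\vartheta$ is even and
real on $\R^{2N}$, so the left side is real. The function $\tau$ is real for real $(v,X)$
and odd under $(v,X)\to(-v,-X)$, so $\tau(X_i+iQ/4)$ is imaginary. Hence $c_0$ is
imaginary. Complex conjugation at real $X$ now gives the case $s=-1$.
\end{proof}

Let $\Theta'$ be the operator on $\cH_N$ with kernel $\vartheta(x,y)$. It is bounded,
by~\eqref{Wbound} and Schur's test. For $r=1$ or $r=-1$, consider
\[
\frac{e^{r\pi bv}\,\tau(v)}{\prod_i\sh(v-x_i-iQ/4)\,\sh(v-y_i+iQ/4)} .
\]
This function of $v$ has period $i/b$. It has finite limits at both ends of a period strip,
and they are unchanged when $x$ and $y$ are exchanged. The sum of its residues is therefore
unchanged too. By~\eqref{interpolation} that sum is a nonzero constant times
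\[
\vartheta\cdot\bigl(e^{ir\eta}E^{(x)}_{(r/2,-1)}+e^{-ir\eta}E^{(y)}_{(r/2,1)}\bigr)\vartheta ,
\]
where the superscript shows the variables acted on. It follows that
$L^{(x)}\vartheta=L^{(y)}\vartheta$ for
$L=e^{ir\eta}E_{(r/2,-1)}-e^{-ir\eta}E_{(r/2,1)}$, that is, $L\Theta'=\Theta'L^T$. So
$\Theta'$ has type $((\frac12,-1),(\frac12,1))$. Conjugation by $G^{1/2}$, $S$, $G^2$ and
$S$, in this order, produces the types
\[
((1,-1),(0,1)),\quad((1,1),(-1,0)),\quad((-1,1),(-1,0)),\quad((-1,-1),(0,-1)).
\]
By Proposition~\ref{rigid} and~\eqref{Theta}, $\Theta'=c\,U^{-1}\cD U=c\,\Theta$ for some
constant $c$.

To find $c$ we use widely separated wave packets. Let $g(u)=e^{-\epsilon u^2}$, and let
$\phi$ be the symmetrization of $e^{-2\nu\rho\cdot x}\prod_ig(x_i-L\rho_i)$, scaled to have
norm one. We let $L\to\infty$ and then $\epsilon\to0$. By Proposition~\ref{Wprop},
\begin{equation}\label{packet}
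(\Theta'\phi,\phi)\longrightarrow\Bigl(\int\tfrac12D(u/2)\,du\Bigr)^N=D(0)^N .
\end{equation}
On the other hand,~\eqref{Erel} and~\eqref{Srel} give
\[
U^{-1}E_{(1,0)}U=\gamma^{-1}[E_{(1/2,1)},E_{(-1/2,1)}].
\]
In this operator the coefficient of $\phi(x-2ibe_i)$ is $A_i^1(x)A_i^1(x-ibe_i)$. Near
$x=L\rho$ it tends to $e^{-4i\nu b\rho_i}$, which cancels the shift of
$e^{-2\nu\rho\cdot x}$. The coefficient of $\phi(x-ibe_i-ibe_j)$ is
\[
\gamma^{-1}\sh(x_i-x_j)\bigl(A_i^1(x)A_j^1(x-ibe_i)-A_j^1(x)A_i^1(x-ibe_j)\bigr),
\]
which is $O(e^{-\pi b|x_i-x_j|})$ there. The same holds for $E_{(-1,0)}$ by reflection.
Since $E_{(1,0)}+E_{(-1,0)}-2N=\sum_i\sh(x_i)^2$, we obtain
\[
\lim_{L\to\infty}\int|U\phi|^2\sum_i\sh(x_i)^2\,d\mu
=N\,\frac{\int\bigl(g(u+2ib)+g(u-2ib)-2g(u)\bigr)g(u)\,du}{\int g(u)^2\,du}.
\]
The right side tends to $0$ with $\epsilon$. So the probability measure $|U\phi|^2d\mu$
concentrates at the origin, and $(\Theta\phi,\phi)\to D(0)^N$. Comparison
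with~\eqref{packet} gives $c=1$. Thus $\theta=\vartheta$, which proves~\eqref{clausen}.

\smallskip
\emph{Step five.} Both sides of~\eqref{spperiod} are holomorphic for
$|\im m|,|\im m'|<Q/4$. Put $m=i(b^{-1}-b)/4$, and let $m'$ tend to $iQ/4$ along the
imaginary axis. Dominated convergence applies, since $\delta(2v_i)$ cancels the double pole
which forms at $v_i=0$. By~\eqref{freeze} the weight on the left becomes $\Delta_O(v)$. The
right side becomes $W(X)$. So~\eqref{operiod} follows from~\eqref{clausen}, and the proof
of Theorem~\ref{main} is complete.
\end{proof}

\section{Orthosymplectic Dualities}\label{section4}

In this section $b>0$ is arbitrary. Fix $k\ge0$ and real $\lambda_1,\dots,\lambda_k$. In any
number of variables put
\[
T_f\phi(x)=\phi(x+f),\qquad B_f=T_f\cQ_{\lambda_1}\cdots\cQ_{\lambda_k},
\]
and let $\cQ^+=G^{-2}\cQ\,G^2$ and $\cQ^-=G^2\cQ\,G^{-2}$.

Each trace below is an explicit integral, for the following reason. The operator is a product
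of multiplications, translations and integral operators. The kernels are holomorphic in a thin
tube, and are $O(e^{-\nu\sigma(x)-\nu\sigma(y)-\nu d(x,y)/4})$ there, by~\eqref{basic},
\eqref{Wbound} and~\eqref{clausen}. The product contains either a factor $\cD$, or a nontrivial
Gaussian between two kernels. In the second case move the variable of that Gaussian to $\cC^N$
or to its complex conjugate. The kernel of the product, multiplied on both sides by
$\Delta^{1/2}$ and extended antisymmetrically from a chamber, is then seen to be a Schwartz
function. So the operator is of trace class, and its trace is the absolutely convergent
integral over all the variables.

\begin{theorem}\label{families}
For all $N\ge1$, $k\ge0$, $b>0$ and real $f,\alpha,\beta$,
\begin{align}
\int(B_fR)(\tilde v)\,\Delta_O(v)\,dv
&=e^{-i\pi NQ^2/8}\,\Tr_{\cH_N}\bigl(\cQ^+B_f\cQ^-B_f\bigr),\label{familyA}\\
\int(B_0J_{\alpha,\beta})(\tilde v)\,\Delta_O(v)\,dv
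&=\Tr_{\cH_N}\bigl(\cQ\,\cQ^+B_\beta\cQ^+B_\alpha\bigr).\label{familyB}
\end{align}
On the left the operators act in $2N$ variables, $R$ is the integral~\eqref{Rdef}, and
$J_{\alpha,\beta}$ is the product in~\eqref{littlewood}.
\end{theorem}

\begin{proof}
Put $d_f(x)=e^{2\pi if\ul x}\prod_{i,j}D(x_i-\lambda_j)$. By Theorem~\ref{known} we have
$Sd_fS^{-1}=B_f$ on $\cH_N$, and
\[
B_fP_{(x,y)}=d_f(x)\,d_f(y)\,P_{(x,y)} .
\]
The last relation continues analytically to $y\in\cC^N$. Substitute~\eqref{gauss} in the left
side of~\eqref{familyA}. The whole integral converges absolutely, by~\eqref{basic}
and~\eqref{twosided}. Indeed, with $y$ on $\cC_\varepsilon^N$ and the argument $z$ of $P$ real,
the loss in~\eqref{twosided} is $\kappa\varepsilon\|z\|$ plus an arbitrarily small multiple of
$\|(x,y)\|$. For small $\varepsilon$ the first is absorbed by $\Delta_O$, and the second by the
Gaussian. So we may integrate over $v$ before $x$ and $y$, and use~\eqref{operiod}. Apart from
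the constant phase, the result is
\[
\int_{\R^N\times\cC^N}e^{i\pi(x^2-y^2)}d_f(x)d_f(y)\,\theta(x,y)^2\,d\mu(x)\,d\mu(y)
=\Tr\bigl(\Theta^+d_f\,\Theta^-d_f\bigr),
\]
where $\Theta^+=G^{1/2}\Theta G^{-1/2}$ and $\Theta^-=G^{-1/2}\Theta G^{1/2}$. In the same way,
\eqref{littlewood} turns the left side of~\eqref{familyB} into
\[
\int d_\alpha(x)d_\beta(y)\,\theta(x,y)^2\prod_iD(x_i)\,d\mu(x)\,d\mu(y)
=\Tr\bigl(\cD\,\Theta^+d_\beta\,\Theta^+d_\alpha\bigr).
\]
Now conjugate by the unitary operator $S$. By~\eqref{Theta}, $S\Theta^+S^{-1}=\cQ^+$. Since
$\theta$ is real, complex conjugation gives $S^{-1}\Theta^-S=\cQ^-$. The reflection $S^2$
commutes with $\cQ^-$, so $S\Theta^-S^{-1}=\cQ^-$ as well. Both identities follow.
\end{proof}

For $k=0$ the two transformations take the following explicit form.

\begin{cor}
For all $N\ge1$, $b>0$ and real $f$,
\begin{multline}\label{ABJ}
\int_{\R^N\times\cC^N}e^{2\pi i(x^2-y^2)}\prod_{i,j}D(f\pm x_i\pm y_j)\,
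\Delta_O(x)\,\Delta_{Sp}(y)\,dx\,dy\\
=e^{-i\pi N(Q^2/8+2f^2)}\int_{\R^N\times\cC^N}e^{4\pi i(x^2-y^2)}
\prod_{i,j}D(x_i-y_j\pm f)\,d\mu(x)\,d\mu(y).
\end{multline}
For real $\alpha$ and $\beta$, with $x,z\in\R^N$ and $y\in\cC^N$ on the right,
\begin{multline}\label{adjoint}
D(\alpha+\beta)^N\int\prod_iD(\beta\pm v_i)\prod_{i<j}D(\alpha+\beta\pm v_i\pm v_j)\,
\Delta_O(v)\,dv\\
=e^{-2\pi iN\beta^2}\int e^{2\pi i(x^2-y^2)-4\pi i\beta\ul z}
K(x+\alpha,y)K(y,z)K(z+\beta,x)\\
\cdot d\mu(x)\,d\mu(y)\,d\mu(z).
\end{multline}
\end{cor}

\begin{proof}
Since $(\tilde v+f)^2=2v^2+2Nf^2$, the left side of~\eqref{familyA} is $e^{2\pi iNf^2}$ times
the left side of~\eqref{ABJ}. The trace in~\eqref{familyA} is the integral of
\[
e^{2\pi i(x^2+(x+f)^2-y^2-(y-f)^2)}K(y,x)\,K(x+f,y-f).
\]
Replacing $x$ by $x-f/2$ and $y$ by $y+f/2$ gives~\eqref{ABJ}. Writing out the kernels
in~\eqref{familyB} gives~\eqref{adjoint}.
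\end{proof}

\begin{remark}
The two integrals in~\eqref{ABJ} are the partition functions on $S^3_b$ of the
$O(2N)_2\times USp(2N)_{-1}$ and $U(N)_4\times U(N)_{-4}$ theories, with the one mass that is
visible in both. The phase is a background Chern--Simons term. The case $b=1$ is Kubo's
theorem for equal ranks~\cite{Ku}. Identity~\eqref{adjoint} relates $O(2N)$ with an adjoint and
one flavor to the quiver $U(N)_2\times U(N)_0\times U(N)_{-2}$; dualities of this sort are
examined through indices in \cite{GKLP} and~\cite{HNO}. For general $k$, identity~\eqref{familyA}
takes a linear quiver $O(2N)\times U(2N)^k\times USp(2N)$ to a circular quiver $U(N)^{2k+2}$,
and~\eqref{familyB} takes $O(2N)\times U(2N)^k$ with an antisymmetric tensor and one flavor to a
circular quiver $U(N)^{2k+3}$.
\end{remark}

We close by recording some properties of $\theta$, the first three of which are not apparent
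from~\eqref{thetadef}.
\begin{enumerate}
\item $\theta(x,y)$ is symmetric in all $2N$ variables. This is immediate from~\eqref{clausen}.
\item For irrational $b^2$ it extends meromorphically to $\C^{2N}$. The part of
Lemma~\ref{square} which shows this does not need $b$ to be small.
\item For $N=1$ we have $\theta(x,y)=\frac12D((x-y)/2)$. In general $\theta$ factors into $N$
such functions when the pairs $(x_i,y_i)$ move apart, in the sense of~\eqref{cluster}.
\item The operator $\Theta$ is positive, with norm $D(0)^N$, by~\eqref{Theta}.
\end{enumerate}
The period over $O(2N+1)$, couplings other than $Q/2$, and the dualities of \cite{ABJ}
and~\cite{CGKP} with unequal ranks are not treated here.

\end{document}
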